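\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\He}{\mathcal H_\varepsilon}
\newcommand{\X}{\Xi^{(0)}}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Optimal approximation in a thin star-shaped junction]
{Optimal approximation for a semi-linear parabolic problem in a thin star-shaped junction with boundary absorption of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-linear parabolic equation is studied in a junction of thin curvilinear cylinders attached to a node of diameter $\mathcal O(\e)$. The nonlinear Robin conditions carry the factor $\e^{\alpha_0}$ on the node and the factors $\e^{\alpha_i}$ on the cylinders. For $\alpha_0\ge-1$ and $\alpha_i\ge1$, Klevtsovskiy and Mel'nyk approximated the solution with an energy error bounded at best by $\e^{1+\mathfrak a/2}$, $\mathfrak a<1$.

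We construct one approximation, built from a problem on the graph and a stationary problem in the node, whose error is $\mathcal O(\e^2)$ uniformly in all real values of the exponents. For each choice of the exponents this order is optimal. We also find the limit problem for all exponents. For $\alpha_1\in[0,1)$, where it was unknown, it turns out to be independent of $\alpha_0$.
\end{abstract}

\keywords{Semi-linear parabolic problem, nonlinear Robin condition, thin star-shaped junction, vertex conditions, optimal error estimate}
\subjclass[2020]{35K57, 35B25, 35B40, 35R02}

\maketitle
\tableofcontents

\section{Introduction}

Reaction and diffusion in a system of thin tubes are usually computed on the graph formed by the axes of the tubes. One then needs to know which coupling conditions to impose at a vertex and how large the error is. When the walls take part in the reaction, both answers depend on the intensity of the wall processes relative to the thickness $\e$.

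For reflecting walls, Kirchhoff conditions were derived for diffusions in \cite{FW}, for spectra in \cite{KZ}, and in the norm-resolvent sense in \cite{Po}. Linear Robin conditions with coefficients of order $1$ on the nodes and $\e^{3/2}$ on the tubes were treated in \cite{MNP}. Spectral problems with Robin coefficients of order $\e^{-1}$, where the first transversal eigenfunction is not constant, were treated in \cite{Gr,CF}. Greater accuracy can be reached by keeping the full problem near the node \cite{Pa}, or by correcting the Kirchhoff conditions with $\e$-dependent terms computed in the stretched node. The latter was done for linear acoustics by Joly and Semin \cite{JS} and for blood flow by Kozlov and Nazarov \cite{KN}.

The closest work is that of Klevtsovskiy and Mel'nyk \cite{KM}, who introduced the problem studied here. Its boundary conditions are
\[
\partial_{\boldsymbol\nu}u_\e+\e^{\alpha_i}\kappa_i(u_\e)=\e^{\beta_i}\varphi^{(i)}_\e
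\]
on the node ($i=0$) and on three cylinders ($i=1,2,3$). For $\alpha_0\ge0$ and $\alpha_i\ge1$, their main result \cite[Theorem 5.1]{KM} bounds the energy error of a two-term approximation by
\begin{equation}\label{old}
C\big(\e^{1+\mathfrak a/2}+\e\,\delta_\e\big),\qquad \tfrac23<\mathfrak a<1 .
\end{equation}
Here, with sums over $i\in\{1,2,3\}$ and $[\,\cdot\,]$ denoting the indicator of a condition,
\begin{equation}\label{delta}
\delta_\e=\sum_{\alpha_i>1}\e^{\alpha_i-1}+\sum_{\beta_i>1}\e^{\beta_i-1}+[\alpha_0>0]\,\e^{\alpha_0}+[\beta_0>0]\,\e^{\beta_0}.
\end{equation}
The solution itself has norm $\mathcal O(\e)$. For $-1\le\alpha_0<0$ and $\kappa_0\in C^2$ with $\kappa_0'\ge k_->0$, other ansatzes give bounds that again contain $\e^{1+\mathfrak a/2}$. When $\alpha_0>-1$ these bounds also contain $\e^{2+\alpha_0}+\e^{1-\alpha_0}$. No error estimate is given for $\alpha_0<-1$ or $\alpha_i<1$. The limit problem for $\alpha_1\in[0,1)$ is left open in \cite[Section 7]{KM}, with the guess that it depends on $\alpha_0$.

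The influence of the node was studied further in \cite{KM2}. Later work of Mel'nyk and Rohde concerns convection-dominated transport, with strong boundary sources \cite{MR1} or with coupling to a bulk medium \cite{MR2}. We know of no estimate for the present problem that is uniform in the intensities.

\subsection{Novelty and method of the study}

We prove three things.
\begin{itemize}
\item One approximation has error at most $C\e^2$ for \emph{all} $(\alpha_0,\dots,\alpha_3)\in\R^4$, with $C$ independent of the exponents (Theorem~\ref{main}). The function $\kappa_0$ need be neither smooth nor strictly increasing. In the range of \eqref{old}, only $\e$-independent linear problems have to be solved in the node (Corollary~\ref{lin}).
\item The limit problem is identified for all exponents (Theorem~\ref{limit}). If some $\alpha_i<1$, it splits into Dirichlet problems whatever $\alpha_0$ is, so the guess above is false. In the range of \eqref{old}, the leading term alone satisfies \eqref{old} with $\mathfrak a=1$.
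\item The orders $\e^2$ and $\e^{3/2}$ in these results are optimal (Proposition~\ref{sharp}).
\end{itemize}

We do not expand in powers of $\e$. Following the idea of corrected vertex conditions \cite{JS,KN}, we keep $\e$ in the problem on the graph. Its vertex law is the gradient of the minimal energy of the node, so it stays monotone for every intensity. On a strongly absorbing cylinder we use the first transversal Robin mode, as in \cite{Gr,CF}. In the error estimate we insert the three-dimensional solution into the reduced problem. Thus the inner part is never differentiated in time, and no compatibility conditions at $t=0$ are needed.

Section~\ref{s2} states the problem, and Section~\ref{s3} contains the a priori estimates. The approximation is constructed in Section~\ref{s4} and justified in Section~\ref{s5}. The limit problem and optimality are treated in Sections~\ref{s6} and~\ref{s7}. Section~\ref{s8} discusses the results and their limitations.

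\section{Statement of the problem}\label{s2}

Let $\ell_0\in(0,\frac13)$ and $\ell_i\ge1$. Let $h_i\in C^1[0,\ell_i]$ be positive and constant on $[0,2d]$, where $0<d<\frac12$. For $x\in\R^3$, let $\overline x_i$ be the pair of coordinates other than $x_i$. The cylinders and the node are the disjoint sets
\[
\Omega^{(i)}_\e=\{x:\ \e\ell_0<x_i<\ell_i,\ |\overline x_i|<\e h_i(x_i)\},\quad i=1,2,3,\qquad \Omega^{(0)}_\e=\e\,\X .
\]
Here $\X$ is a bounded Lipschitz domain whose boundary consists of the three disks $\Upsilon_i=\{\xi_i=\ell_0,\ |\overline\xi_i|\le h_i(0)\}$ and a remaining part $\Gamma_0$. The junction $\Omega_\e$ is the interior of the union of the closures of these four sets and is assumed to be Lipschitz. Let $\Gamma^{(0)}_\e=\e\Gamma_0$, and let $\Gamma^{(i)}_\e$ be the lateral surface of $\Omega^{(i)}_\e$.

For $t\in(0,T)$ we consider
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
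\partial_tu_\e-\Delta u_\e+k(u_\e)&=&f&\text{in }\Omega_\e,\\[1mm]
\partial_{\boldsymbol\nu}u_\e+\e^{\alpha_0}\kappa_0(u_\e)&=&\e^{\beta_0}\varphi^{(0)}(x/\e,t)&\text{on }\Gamma^{(0)}_\e,\\[1mm]
\partial_{\boldsymbol\nu}u_\e+\e^{\alpha_i}\kappa_i(u_\e,x_i,t)&=&\e^{\beta_i}\varphi^{(i)}(\overline x_i/\e,x_i,t)&\text{on }\Gamma^{(i)}_\e,\\[1mm]
u_\e&=&0&\text{at }x_i=\ell_i\text{ and at }t=0 .
\end{array}\right.
\end{equation}
The exponents $\alpha_0,\dots,\alpha_3$ are arbitrary real numbers. As in \cite{KM}, $\beta_0\ge0$ and $\beta_i\ge1$. We call the cylinders with indices in
\[
\cS=\{i\in\{1,2,3\}:\ \alpha_i<1\}
\]
\emph{strongly absorbing}. The data satisfy the following conditions.
\begin{enumerate}
\item[\bf C1.] The function $f$ is bounded and continuous near the graph, and uniformly Lipschitz in $\overline x_i$ along the $i$-th edge.
\item[\bf C2.] The functions $\varphi^{(0)},\dots,\varphi^{(3)}$ are bounded and continuous, and $\varphi^{(0)}$ is uniformly Lipschitz in $t$.
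\item[\bf C3.] The functions $k(s)$, $\kappa_0(s)$, $\kappa_i(s,x_i,t)$ are continuous. In $s$ they are nondecreasing and Lipschitz with constant $k_+$. Moreover:
\begin{enumerate}
\item if $\alpha_0<0$, then $\kappa_0(0)=0$;
\item if $i\in\cS$, then $\kappa_i(0,x_i,t)=0$ and $\partial_s\kappa_i\ge k_->0$.
\end{enumerate}
\item[\bf C4.] If $i\in\cS$, then $\partial_s\kappa_i$ is Lipschitz in $(s,x_i,t)$.
\end{enumerate}

Let $\He$ be the space of $v\in H^1(\Omega_\e)$ vanishing on the three bases $x_i=\ell_i$. A weak solution belongs to $L^2(0,T;\He)$, has $\partial_tu_\e\in L^2(0,T;\He^*)$, and satisfies the usual integral identity.

We use the following form of \cite[Chapter III, \S4]{Sh}. Let $V\subset H\subset V^*$ be separable Hilbert spaces. Suppose $A(t):V\to V^*$ is measurable in $t$, uniformly Lipschitz and uniformly strongly monotone, with $A(\cdot)0\in L^2(0,T;V^*)$. Then $\partial_tu+A(t)u=0$, $u(0)=0$ has a unique weak solution. By the substitution $u=e^{Ct}\tilde u$, it suffices that $A(t)+CI$ be strongly monotone. In particular, \eqref{P} is uniquely solvable.

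Throughout, $\e$ is small, and constants $C,c>0$ depend neither on $\e$ nor on the exponents, unless stated otherwise.

\subsection{Comments to the statement}

Condition C3(a) is weaker than its counterpart in \cite{KM}, and C3(b) is the assumption made in \cite[Section 7]{KM}. Condition C4 is void in the range covered by the theorems of \cite{KM}, and it is not used for the limit problem.

The Lipschitz continuity of $\varphi^{(0)}$ in $t$ is not listed in \cite[Section 2]{KM}. However, the construction there assumes sufficiently smooth data, and the proof differentiates the inner term in time. Proposition~\ref{sharp}(iii) shows that continuity in $t$ does not suffice for Theorem~\ref{main}.

\section{Auxiliary problem and a priori estimates}\label{s3}

\subsection{Stretched variables}

In the node we use $\xi=x/\e$. In the $i$-th cylinder we use $y=x_i$ and $\zeta=\overline x_i/(\e h_i(y))$, which runs over the unit disk $D$. A prime denotes $\partial_y$ at fixed $\zeta$. Put
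\[
y_0=\e\ell_0,\qquad I_i=(y_0,\ell_i),\qquad Q_i=I_i\times D,\qquad S_i=I_i\times\partial D .
\]
Let $\|\cdot\|_i$ and $|\cdot|_i$ be the norms of $L^2(Q_i)$ and $L^2(S_i)$. Let $\bar v$ be the mean of $v$ over $D$, and $p_0(v)$ its mean over $\X$. With $\lambda_i=\e^{\alpha_i-1}$, define
\begin{gather*}
(u,v)=\e^{-2}\int_{\Omega_\e}uv\,dx=\e\int_{\X}uv+\sum_i\int_{Q_i}h_i^2uv,\qquad \|v\|^2=(v,v),\\
a(u,v)=\e^{-1}\int_{\X}\nabla_\xi u\cdot\nabla_\xi v+\sum_i\int_{Q_i}\big(h_i^2u'v'+\e^{-2}\nabla_\zeta u\cdot\nabla_\zeta v\big),\\
\|v\|_E^2=a(v,v)+\sum_{i\in\cS}\lambda_i|v|_i^2 .
\end{gather*}
Since $\partial_{x_i}v=v'-h_i'h_i^{-1}\zeta\cdot\nabla_\zeta v$, we have
\begin{equation}\label{grad}
\Big|\e^{-2}\int_{\Omega_\e}\nabla u\cdot\nabla v\,dx-a(u,v)\Big|\le C\e\,a(u,u)^{1/2}a(v,v)^{1/2}.
\end{equation}
The Poincar\'e and trace inequalities in $D$ and $\X$ give
\begin{equation}\label{poi}
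\begin{gathered}
\|v-\bar v\|_i+|v-\bar v|_i\le C\e\|v\|_E,\\
\|v-p_0(v)\|_{H^1(\X)}+|\bar v(y_0)-p_0(v)|\le C\e^{1/2}\|v\|_E .
\end{gathered}
\end{equation}
For $v\in\He$ we have $\bar v(\ell_i)=0$, and therefore
\begin{equation}\label{fri}
\|v\|+|v|_i+\max_{I_i}|\bar v|+\|v\|_{H^1(\X)}+\e^{-1}\|v\|_{H^1(\Omega_\e)}\le C\|v\|_E .
\end{equation}

For $i\in\cS$ put $\sigma_i=\lambda_i^{-1/2}$ and $\tau_i=\max\{\sigma_i,\e\}\le1$. Then $|v|_i\le\sigma_i\|v\|_E$. Combining this with \eqref{poi} and with $\max|\bar v|^2\le C\|\bar v\|_i(\|\bar v\|_i+\|\bar v'\|_i)$, we get
\begin{equation}\label{str}
\|v\|_i\le C\tau_i\|v\|_E,\qquad \max_{I_i}|\bar v|+\|v\|_{H^1(\X)}\le C\tau_i^{1/2}\|v\|_E .
\end{equation}
This holds for all $v\in H^1(\Omega_\e)$ and uses only the part $a(v,v)+\lambda_i|v|_i^2$ of $\|v\|_E^2$.

\subsection{The auxiliary problem}

Put
\begin{gather*}
g_0(s)=\e^{\alpha_0}\big(\kappa_0(s)-\kappa_0(0)\big),\qquad \Phi=\e^{\beta_0}\varphi^{(0)}-\e^{\alpha_0}\kappa_0(0),\qquad g_i=\lambda_ih_i\kappa_i,\\
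F_i(y,t)=h_i^2\,f|_{\overline x_i=0}+\frac{\e^{\beta_i-1}h_i}{\pi}\int_{\partial D}\varphi^{(i)}(h_i\zeta,y,t)\,dl_\zeta,\\
K_i(s,y,t)=h_i^2k(s)+2\,[i\notin\cS]\,g_i(s,y,t)-F_i(y,t).
\end{gather*}
The functions $\Phi$, $\partial_t\Phi$ and $K_i(0,\cdot,\cdot)$ are uniformly bounded. Each $K_i$ is nondecreasing and uniformly Lipschitz in $s$. We omit the arguments $y,t$.

Let $u$ be the weak solution, with $u(0)=0$, of
\begin{equation}\label{aux}
(\partial_tu,v)+a(u,v)+\int_{\Gamma_0}(g_0(u)-\Phi)v+\sum_{i\in\cS}\int_{S_i}g_i(u)v+\sum_i\int_{Q_i}K_i(u)v=0,\qquad v\in\He .
\end{equation}

\begin{proposition}\label{ap}
Under {\rm C1--C3},
\begin{gather}
\int_0^T\Big(\|u\|_E^2+\int_{\Gamma_0}g_0(u)u\Big)dt\le C,\label{en}\\
\max_t\|u_\e-u\|^2+\int_0^T\|u_\e-u\|_E^2\,dt\le C\e^2 .\label{red}
\end{gather}
If {\rm C4} also holds, then
\begin{equation}\label{dt}
\sup_t\|u\|_E^2+\int_0^T\|\partial_tu\|^2dt\le C .
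\end{equation}
\end{proposition}

\begin{proof}
Taking $v=u$ and using \eqref{fri} gives \eqref{en}.

Next insert $u$ into the integral identity of \eqref{P}, divided by $\e^2$. The surface element of $\Gamma^{(i)}_\e$ is $\e h_i(1+\mathcal O(\e^2))\,dy\,dl_\zeta$. Apart from the contribution of this $\mathcal O(\e^2)$ and the difference in \eqref{grad}, the residual consists of the terms
\begin{gather*}
\e\int_{\X}(k(u)-f)v,\qquad \int_{Q_i}h_i^2\big(f|_{\overline x_i=0}-f\big)v,\qquad \e^{\beta_i-1}\int_{S_i}h_i\varphi^{(i)}(\bar v-v),\\
\int_{S_i}g_i(u)v-2\int_{Q_i}g_i(u)v\qquad(i\notin\cS).
\end{gather*}
The last expression vanishes when $u,v$ are replaced by $\bar u,\bar v$. By \eqref{grad}--\eqref{fri} and C1, the whole residual is therefore at most $C\e(1+\|u\|_E)\|v\|_E$. By \eqref{grad} and C3, the normalized operator of \eqref{P} is strongly monotone in $\|\cdot\|_E$ with a uniform constant. Testing with $u-u_\e$ gives \eqref{red}.

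For \eqref{dt}, let $G_j=\int_0^sg_j$ and
\[
\mathcal E(v,t)=\tfrac12a(v,v)+\int_{\Gamma_0}(G_0(v)-\Phi v)+\sum_{i\in\cS}\int_{S_i}G_i(v).
\]
Then $\mathcal E(0,0)=0$ and $\mathcal E\ge c\|v\|_E^2-C$. By C3(b) and C4, $|\partial_t\kappa_i|\le C|s|$ for $i\in\cS$, so $|\partial_t\mathcal E|\le C(1+\|v\|_E^2)$. Testing the Galerkin approximations of \eqref{aux} with their time derivatives gives
\[
\|\partial_tu\|^2+\frac d{dt}\mathcal E(u,t)\le C(1+\|u\|_E^2)+C(1+\|u\|)\|\partial_tu\| .
\]
Gronwall's inequality and passage to the limit finish the proof.
\end{proof}

\subsection{Strongly absorbing cylinders}

\begin{proposition}\label{small}
Assume {\rm C1--C4}. Let $i\in\cS$ and $z_i=\tau_iu+(y-y_0)u\,\mathbf 1_{Q_i}$. Then
\[
|u|\le C\tau_i\quad\text{in }Q_i\times(0,T),\qquad \int_0^T\|z_i\|_E^2\,dt\le C\tau_i^2 .
\]
\end{proposition}

\begin{proof}
Let $z=(y-y_0)u\mathbf 1_{Q_i}$ and take $v=(y-y_0)z$ in \eqref{aux}. Since $a(u,v)=a(z,z)-\int_{Q_i}h_i^2u^2$, monotonicity and \eqref{str} give
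\[
\tfrac12\tfrac d{dt}\|z\|^2+c\|z\|_E^2\le C\|u\|_i^2+C\|z\|_i\le C\tau_i^2\|u\|_E^2+C\tau_i\|z\|_E .
\]
Together with \eqref{en}, this proves the second estimate.

For the first we construct a barrier. Let $M$ bound $|\Phi|$ and all $|K_j(0)|$, and put
\[
a_i(b,v)=a(b,v)+k_-(\min h_i)\,\lambda_i\int_{S_i}bv .
\]
Define $b_1=M\int_{y_0}^y(\ell_j-r)h_j^{-2}(r)\,dr$ on $Q_j$ for $j\ne i$, and $b_1=0$ elsewhere. Let $b_2\in H^1(\Omega_\e)$ solve $a_i(b_2,v)=l(v)$ for all $v\in H^1(\Omega_\e)$, where
\[
l(v)=M\int_{Q_i}v+M\int_{\Gamma_0}v+M\sum_{j\ne i}\pi(\ell_j-y_0)\,\overline{v|_{Q_j}}(y_0).
\]
Since $l$ is a positive functional, $b_2\ge0$. Integration by parts shows that $b=b_1+b_2\ge0$ satisfies
\[
a_i(b,v)=M\sum_j\int_{Q_j}v+M\int_{\Gamma_0}v .
\]
Subtract this from \eqref{aux} with $v=(u-b)^+\in\He$. All terms without derivatives are nonnegative, so $\frac d{dt}\|(u-b)^+\|^2\le0$. Hence $u\le b$, and in the same way $u\ge-b$. It remains to bound $b=b_2$ on $Q_i$.

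By \eqref{str}, $|l(v)|\le C\tau_i^{1/2}a_i(v,v)^{1/2}$. Hence $a_i(b_2,b_2)\le C\tau_i$, and \eqref{str} gives $\max_{I_i}|\bar b_2|\le C\tau_i$.

Now stretch $y$ by the factor $\e^{-1}$. The form $\e a$ becomes a uniformly elliptic Dirichlet form on a uniformly Lipschitz domain $G$. By the Poincar\'e inequality, the $L^2$ norm of $b_2$ on any piece of $G$ of unit size meeting the $i$-th cylinder is at most
\[
C\Big(\max_{I_i}|\bar b_2|+\big(\e\,a(b_2,b_2)\big)^{1/2}\Big)\le C\tau_i .
\]
Moreover, $\e\,a(b_2,v)\le\e\,l(v)$ for $v\ge0$. By the trace theorem, $\e l$ has norm at most $C\e$ on $W^{1,1}(G)$. Thus $b_2$ is a subsolution of a conormal problem whose right-hand side has the form $f_0+\operatorname{div}\mathbf f$ with $\|f_0\|_\infty+\|\mathbf f\|_\infty\le C\e$.

The local boundedness theorem for subsolutions \cite[Theorem 8.17]{GT}, applied at the boundary after flattening and even reflection, gives for balls of a fixed small radius $r$
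\[
\sup_{G\cap B_r}b_2\le C\big(\|b_2\|_{L^2(G\cap B_{2r})}+\e\big).
\]
The right-hand side is at most $C\tau_i$ for balls centred in the $i$-th cylinder.
\end{proof}

\section{Construction of the approximation}\label{s4}

In this section and the next we assume C1--C4.

\subsection{Regular parts}

Put $\rho_i(t)=\e^2\lambda_ih_i(0)\,\partial_s\kappa_i(0,0,t)$ for $i\in\cS$, and $\rho_i=0$ otherwise. Let $\mu_{i,1}<\mu_{i,2}\le\dots$ and $e_{i,1},e_{i,2},\dots$ be the eigenvalues and orthonormal eigenfunctions of
\[
-\Delta_\zeta e=\mu e\ \text{ in }D,\qquad \partial_{\boldsymbol\nu}e+\rho_ie=0\ \text{ on }\partial D .
\]
We have $\mu_{i,2}\ge\mu_*>0$, where $\mu_*$ is the first positive Neumann eigenvalue. Let $\psi_i=\sqrt\pi\,e_{i,1}>0$, and let $\gamma_i$ be its boundary value. For $i\notin\cS$, $\psi_i=\gamma_i=1$.

For $i\in\cS$, $\psi_i=c(\varsigma)J_0(\varsigma|\zeta|)$. Here $\varsigma=\sqrt{\mu_{i,1}}$ lies between $0$ and the first zero $j_0$ of $J_0$ and solves $\varsigma J_1(\varsigma)=\rho_iJ_0(\varsigma)$. The normalizing factor $c(\varsigma)$ is smooth on $[0,j_0]$. Since
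\[
\frac{d\ln\rho_i}{d\varsigma}=\frac{J_0}{J_1}+\frac{J_1}{J_0}\ge2\qquad\text{and}\qquad|\partial_t\rho_i|\le C\rho_i,
\]
we obtain
\begin{equation}\label{psi}
|\psi_i|+|\partial_t\psi_i|\le C,\qquad|\psi_i-1|\le C\sqrt{\mu_{i,1}} .
\end{equation}

On $Q_i$ write $v=\hat v\psi_i+v^\perp$, where $\hat v=\pi^{-1}\int_Dv\psi_i\,d\zeta$. This splitting is orthogonal in $L^2(D)$. It is also orthogonal for the part on $Q_i$ of the form
\[
L(u,v)=a(u,v)+\sum_{i\in\cS}\e^{-2}\rho_i\int_{S_i}uv ,
\]
and $L(v,v)$ is uniformly equivalent to $\|v\|_E^2$. Consequently
\[
\|\nabla_\zeta v^\perp\|_i^2+\mu_*\|v^\perp\|_i^2+\mu_{i,1}\|\hat v\|_i^2\le C\e^2\|v\|_E^2 .
\]
With \eqref{psi} and the trace inequality this gives
\begin{equation}\label{perp}
\begin{gathered}
\|v^\perp\|_i+\|v-\hat v\|_i\le C\e\|v\|_E,\\
|\hat v\psi_i|_i\le C\sigma_i\|v\|_E,\qquad|v^\perp|_i\le C\min\{\e,\sigma_i\}\|v\|_E\qquad(i\in\cS).
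\end{gathered}
\end{equation}

Let $\Pi v$ be the function equal to $p_0(v)$ in the node and to $\hat v$ in the cylinders. By \eqref{poi} and \eqref{perp},
\begin{equation}\label{Pi}
\|v-\Pi v\|\le C\e\|v\|_E .
\end{equation}
The regular part of the approximation will be $w_i(y,t)\psi_i(\zeta,t)$.

\subsection{Inner part}

Let $V\in H^1(\X)$, and regard its trace on $\Upsilon_i$ as a function of $\zeta$. Let $V_{i,n}$ be the coefficients of this trace in the basis $\{e_{i,n}\}$. Put
\[
p_i(V)=\pi^{-1}\int_DV\psi_i\,d\zeta,\qquad p(V)=(p_0(V),\dots,p_3(V)),
\]
and
\begin{gather*}
Y_i[V](r,\zeta)=\sum_{n\ge2}V_{i,n}\,e^{-r\sqrt{\mu_{i,n}}/h_i(0)}\,e_{i,n}(\zeta),\qquad r>0,\\
\fb(V,W)=\int_{\X}\nabla V\cdot\nabla W+\sum_ih_i(0)\sum_{n\ge2}\sqrt{\mu_{i,n}}\,V_{i,n}W_{i,n}.
\end{gather*}
The function $Y_i[V]$ is the extension of $V-p_i(V)\psi_i$ to the half-cylinder with least Dirichlet--Robin energy, and the $i$-th summand in $\fb(V,V)$ is this energy. So for fixed $\e$ the form $\fb$ is bounded on $H^1(\X)$ and continuous in $t$.

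\begin{proposition}\label{cellp}
For each $p\in\R^4$ and $t\in[0,T]$ there are unique $V\in H^1(\X)$ and $\Lambda\in\R^4$ such that $p(V)=p$ and
\begin{equation}\label{cell}
\e^{-1}\fb(V,W)+\int_{\Gamma_0}(g_0(V)-\Phi)W=\Lambda\cdot p(W)\qquad\forall\,W\in H^1(\X).
\end{equation}
For fixed $\e$, both are Lipschitz in $p$ and continuous in $t$. The map $p\mapsto\Lambda(p,t)$ is monotone.
\end{proposition}

\begin{proof}
The functionals $p_0,\dots,p_3$ are linearly independent. On the set $\{p(V)=p\}$, the functional $\frac1{2\e}\fb(V,V)+\int_{\Gamma_0}(G_0(V)-\Phi V)$ is strictly convex and coercive by the Poincar\'e inequality. Identity \eqref{cell} is its Euler--Lagrange equation, with multiplier $\Lambda$.

Choose $W_0,\dots,W_3$, continuous in $t$, with $p_k(W_j)=\delta_{jk}$. Test the difference of two identities \eqref{cell} with $V-\tilde V-\sum_jp_j(V-\tilde V)W_j$. This gives the stated dependence of $V$ on $p$ and $t$, and testing with $W_j$ gives that of $\Lambda$. Testing with $V-\tilde V$ at equal times gives $(\Lambda-\tilde\Lambda)\cdot(p-\tilde p)\ge0$.
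\end{proof}

\subsection{Problem on the graph}

The unknowns are $w_0(t)$ and $w_i(y,t)$, $y\in I_i$. With $p=(w_0,w_1(y_0,t),w_2(y_0,t),w_3(y_0,t))$, they satisfy
\begin{equation}\label{G}
\left\{\begin{array}{l}
\pi h_i^2\partial_tw_i-\pi(h_i^2w_i')'+\pi h_i^2k(w_i)+\e^{-2}\|\nabla\psi_i\|^2_{L^2(D)}w_i+2\pi\gamma_i\,g_i(\gamma_iw_i)=\pi F_i,\\[2mm]
\pi h_i^2(0)\,w_i'(y_0,t)=\Lambda_i(p,t),\qquad w_i(\ell_i,t)=0,\qquad i=1,2,3,\\[2mm]
\e\,|\X|\,\partial_tw_0=-\Lambda_0(p,t),\qquad w_0|_{t=0}=0,\qquad w_i|_{t=0}=0 .
\end{array}\right.
\end{equation}
We identify $w=(w_0,\dots,w_3)$ with the function equal to $w_0$ in the node and to $w_i$ in the $i$-th cylinder.

In the weak formulation the time derivative appears as $(\partial_tw,\phi)$, and the vertex contributes $\Lambda(p,t)\cdot(\phi_0,\phi_1(y_0),\phi_2(y_0),\phi_3(y_0))$. By Proposition~\ref{cellp}, the operator is Lipschitz, and it is strongly monotone after adding the identity. Hence \eqref{G} has a unique weak solution.

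\section{Justification}\label{s5}

Let $w$ solve \eqref{G}, and let $V(\cdot,t)$ be the corresponding solution of \eqref{cell}. Fix a smooth function $\eta(y)$ equal to $1$ for $y\le d/2$ and to $0$ for $y\ge d$. Define
\begin{equation}\label{U}
U_\e=\begin{cases}V(x/\e,t)&\text{in }\Omega^{(0)}_\e,\\[1mm]
w_i(y,t)\,\psi_i(\zeta,t)+\eta(y)\,Y_i[V]\big(\tfrac{y-y_0}\e,\zeta\big)&\text{in }\Omega^{(i)}_\e .\end{cases}
\end{equation}
The traces agree on the disks. Thus $U_\e\in L^2(0,T;\He)$ and $\Pi U_\e=w$.

\begin{theorem}\label{main}
Assume {\rm C1--C4}. There are $C_0,\e_0>0$ such that, for all $\e\in(0,\e_0)$, all $(\alpha_0,\dots,\alpha_3)\in\R^4$, and all $\beta_0\ge0$, $\beta_i\ge1$,
\begin{equation}\label{est}
\max_{t\in[0,T]}\|u_\e-w\|_{L^2(\Omega_\e)}+\|u_\e-U_\e\|_{L^2(0,T;H^1(\Omega_\e))}\le C_0\,\e^2 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{red} and \eqref{fri}, it suffices to prove
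\begin{equation}\label{goal}
\max_t\|u-w\|^2+\int_0^T\|u-U_\e\|_E^2\,dt\le C\e^2 .
\end{equation}

\emph{Step 1. A common operator.} For $i\in\cS$ put $r_i(s)=g_i(s)-\e^{-2}\rho_is$. For $z,v\in\He$ define
\[
\cB(z,v)=L(z,v)+\int_{\Gamma_0}(g_0(z)-\Phi)v+\sum_{i\in\cS}\int_{S_i}r_i(\hat z\psi_i)\,\hat v\psi_i+\sum_i\int_{Q_i}K_i(\hat z)\hat v .
\]
By C3(b), $\partial_sr_i\ge-(1-c)\e^{-2}\rho_i$ for some $c\in(0,1)$. By orthogonality, $\sum_{i\in\cS}\e^{-2}\rho_i|\hat v\psi_i|_i^2\le L(v,v)$. Hence, for $v=z-\tilde z$,
\begin{equation}\label{mon}
\cB(z,v)-\cB(\tilde z,v)\ge c\,L(v,v)\ge c'\|v\|_E^2 .
\end{equation}

\emph{Step 2. The residual of $U_\e$.} Let $v\in\He$, and let $L_i$ be the part of $L$ on $Q_i$. Write $Y_i$ for $Y_i[V](\frac{y-y_0}\e,\zeta)$. Orthogonality gives
\[
L_i(w_i\psi_i,v)=\int_{I_i}\big(\pi h_i^2w_i'\hat v'+\e^{-2}\|\nabla\psi_i\|_{L^2(D)}^2w_i\hat v\big)+\e^{-2}\rho_i\int_{S_i}w_i\psi_i\,\hat v\psi_i .
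\]
Since $h_i$ is constant on the support of $\eta$, integration by parts in each mode gives
\[
L_i(\eta Y_i,v)=\e^{-1}h_i(0)\sum_{n\ge2}\sqrt{\mu_{i,n}}\,V_{i,n}v_{i,n}+\int_{Q_i}h_i^2\eta'\,(Y_iv'-Y_i'v).
\]
Test \eqref{G} with $\Pi v$, and express the vertex term by \eqref{cell} with $W=v|_{\X}$. The two formulas above then yield
\begin{equation}\label{R1}
(\partial_tw,\Pi v)+\cB(U_\e,v)=R_1(v):=\sum_i\int_{Q_i}h_i^2\eta'\,(Y_iv'-Y_i'v).
\end{equation}
On the support of $\eta'$ we have $y-y_0\ge d/4$. Also $\mu_{i,n}\ge\mu_*$ for $n\ge2$, and $\sum_nV_{i,n}^2\le C\|U_\e\|_E^2$ by \eqref{fri}. Therefore
\[
|R_1(v)|\le Ce^{-c/\e}\|U_\e\|_E\|v\|_E .
\]

\emph{Step 3. The residual of $u$.} By \eqref{aux},
\begin{equation}\label{R2}
(\partial_t\Pi u,\Pi v)+\cB(u,v)=R_2(v)+R_3(v)+R_4(v),
\end{equation}
where
\begin{gather*}
R_2=(\partial_t\Pi u,\Pi v)-(\partial_tu,v),\qquad R_3=\sum_i\int_{Q_i}\big(K_i(\hat u)\hat v-K_i(u)v\big),\\
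R_4=\sum_{i\in\cS}\int_{S_i}\big(r_i(\hat u\psi_i)\hat v\psi_i-r_i(u)v\big).
\end{gather*}
Since $\int_D\psi_i\,\partial_t\psi_i=0$,
\[
R_2=-\e\int_{\X}\partial_tu\,(v-p_0(v))+\sum_i\int_{Q_i}h_i^2\big(u^\perp\partial_t\psi_i\,\hat v-\partial_tu\,v^\perp\big).
\]
By \eqref{poi}, \eqref{psi}, \eqref{perp} and \eqref{dt},
\[
|R_2|+|R_3|\le C\e\,(1+\|\partial_tu\|)\,\|v\|_E .
\]

Let $i\in\cS$. By C4 we have $r_i(0)=0$ and $|\partial_sr_i|\le C\lambda_i(|s|+y)$. By Proposition~\ref{small}, $|u|+|\hat u\psi_i|\le C\tau_i$. Since $y_0\le\tau_i$ and $z_i=(\tau_i+y-y_0)u$ on $Q_i$, it follows that on $S_i$
\[
|r_i(u)|\le C\lambda_i|z_i|,\qquad|r_i(u)-r_i(\hat u\psi_i)|\le C\lambda_i|z_i^\perp| .
\]
Write the $i$-th integrand of $-R_4$ as $r_i(u)v^\perp+(r_i(u)-r_i(\hat u\psi_i))\hat v\psi_i$. By \eqref{perp}, its integral is bounded by
\[
C\lambda_i\big(|z_i|_i\,|v^\perp|_i+|z_i^\perp|_i\,|\hat v\psi_i|_i\big)\le C\lambda_i\sigma_i\min\{\e,\sigma_i\}\|z_i\|_E\|v\|_E=C\,\frac{\e}{\tau_i}\,\|z_i\|_E\|v\|_E .
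\]
Thus $|R_2+R_3+R_4|\le C\e\,n(t)\|v\|_E$, where
\[
n=1+\|\partial_tu\|+\sum_{i\in\cS}\tau_i^{-1}\|z_i\|_E .
\]
By Propositions~\ref{ap} and~\ref{small}, $\|n\|_{L^2(0,T)}\le C$.

\emph{Step 4. Conclusion.} Subtract \eqref{R1} from \eqref{R2} and take $v=u-U_\e$, so that $\Pi v=\Pi u-w$. Using \eqref{mon} and $\|U_\e\|_E\le C+\|v\|_E$, we obtain
\[
\tfrac12\tfrac d{dt}\|\Pi u-w\|^2+c\|v\|_E^2\le C\e\,\big(n+\|v\|_E\big)\|v\|_E .
\]
For small $\e$, integration gives $\max_t\|\Pi u-w\|^2+\int_0^T\|v\|_E^2\,dt\le C\e^2$. Finally, $\|u-\Pi u\|\le C\e$ by \eqref{Pi} and \eqref{dt}. This proves \eqref{goal}.
\end{proof}

For $i\notin\cS$ the mean of $U_\e$ over a cross-section is $w_i$. So \eqref{fri}, \eqref{red} and \eqref{goal} give an estimate that is uniform along the edge, up to the node. The corresponding bound in \cite[Corollary 5.2]{KM} is at best $\e^{\mathfrak a/2}$ and requires constant $h_i$.

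\begin{corollary}
If $\alpha_i\ge1$, then $\|\bar u_\e-w_i\|_{L^2(0,T;C(\overline{I_i}))}\le C\e$.
\end{corollary}

When $\cS=\emptyset$, the form $\fb$ and the functionals $p_j$ depend neither on $\e$ nor on $t$. Let $Z_j$ minimize $\fb(Z,Z)$ subject to $p_k(Z)=\delta_{jk}$, $k=0,\dots,3$. For $g\in L^2(\Gamma_0)$, let $Z[g]$ be the element of $\ker p$ with $\fb(Z[g],W)=\int_{\Gamma_0}gW$ for all $W\in\ker p$.

\begin{corollary}\label{lin}
Let $\alpha_0\ge0$ and $\alpha_1,\alpha_2,\alpha_3\ge1$. Then \eqref{est} remains true if in \eqref{G} and \eqref{U} one takes
\begin{align*}
V&=\sum_{j=0}^3p_jZ_j+\e^{1+\beta_0}Z[\varphi^{(0)}(\cdot,t)]-\e^{1+\alpha_0}\kappa_0(p_0)\,Z[1],\\
\Lambda_j&=\frac1\e\sum_{k=0}^3\fb(Z_j,Z_k)\,p_k+\int_{\Gamma_0}\big(\e^{\alpha_0}\kappa_0(p_0)-\e^{\beta_0}\varphi^{(0)}\big)Z_j .
\end{align*}
\end{corollary}

\begin{proof}
These formulas solve \eqref{cell} with $g_0(V)$ replaced by $g_0(p_0(V))$. Make the same replacement in $\cB$. Now $g_0$ is uniformly Lipschitz, so for $v=z-\tilde z$
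\[
\int_{\Gamma_0}\big(g_0(p_0(z))-g_0(p_0(\tilde z))\big)v\ge-C|p_0(v)|\,\|\nabla_\xi v\|_{L^2(\X)}\ge-\frac1{2\e}\|\nabla_\xi v\|^2_{L^2(\X)}-C\e\,p_0(v)^2 .
\]
Hence \eqref{G} is still uniquely solvable, and \eqref{mon} still holds for small $\e$.

The only new residual in \eqref{R2} is $\int_{\Gamma_0}(g_0(p_0(u))-g_0(u))v$. It is at most $CN\|v\|_E$, where $N=\|\nabla_\xi u\|_{L^2(\X)}$. So it suffices to show that $N\le C\e\,n$.

Test \eqref{aux} with the function $z$ equal to $u-p_0(u)$ in the node and to $u-\bar u+(\bar u(y_0)-p_0(u))\eta$ on each $Q_i$. Put $P^2=\sum_iL_i(u-\bar u,u-\bar u)$. By \eqref{dt} and the Poincar\'e inequalities,
\[
a(u,z)\ge\e^{-1}N^2+P^2-CN,\qquad\|z\|+\|z\|_{L^2(\Gamma_0)}\le C(N+\e P).
\]
The remaining terms of \eqref{aux} are therefore at most $Cn(N+\e P)$. Thus $\e^{-1}N^2+P^2\le Cn(N+\e P)$, which gives $N\le C\e\,n$.
\end{proof}

\section{The limit problem for all values of the parameters}\label{s6}

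Here only C1--C3 are assumed. Define a closed interval $\cZ\ni0$ by
\[
\cZ=\begin{cases}\R&\text{if }\cS=\emptyset,\ \alpha_0\ge0\quad\text{(case I)},\\
\kappa_0^{-1}(0)&\text{if }\cS=\emptyset,\ \alpha_0<0\quad\text{(case II)},\\
\{0\}&\text{if }\cS\ne\emptyset\quad\text{(case III)}.\end{cases}
\]
For $i\notin\cS$, let $K_i^0$ be $K_i$ with $\lambda_i$ and $\e^{\beta_i-1}$ replaced by the Kronecker symbols $\delta_{\alpha_i,1}$ and $\delta_{\beta_i,1}$. The \emph{limit problem} is to find $\omega_i(y,t)$, $0<y<\ell_i$, and $\omega_0(t)$, with zero initial data, such that
\begin{equation}\label{LP}
\left\{\begin{array}{l}
h_i^2\partial_t\omega_i-(h_i^2\omega_i')'+K_i^0(\omega_i)=0\quad(i\notin\cS),\qquad\omega_i\equiv0\quad(i\in\cS),\\[1mm]
\omega_i(\ell_i,t)=0,\qquad\omega_i(0,t)=\omega_0(t)\in\cZ,\\[1mm]
\theta(t)\,(s-\omega_0(t))\le0\quad\forall\,s\in\cZ,
\end{array}\right.
\end{equation}
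where
\[
\theta=\sum_i\pi h_i^2(0)\,\omega_i'(0,t)-\delta_{\alpha_0,0}|\Gamma_0|\,\kappa_0(\omega_0)+\delta_{\beta_0,0}\int_{\Gamma_0}\varphi^{(0)} .
\]
In case I the last line of \eqref{LP} says $\theta=0$, which is the Kirchhoff condition of \cite{KM}. In case II it is a unilateral condition, which reduces to the Dirichlet condition if $0$ is the only zero of $\kappa_0$. In case III it is void, and \eqref{LP} consists of independent Dirichlet problems.

Problem \eqref{LP} has a unique solution, and
\begin{equation}\label{reg}
\partial_t\omega_i\in L^2(0,T;L^2),\qquad\omega_i\in L^2(0,T;H^2)\cap L^\infty(0,T;H^1).
\end{equation}
To see this, remove the last term of $\theta$ by subtracting its product with a fixed smooth function that vanishes at the vertex and at the ends. This step is unnecessary in case III. The problem then reads $\partial_t\omega+\partial\phi(\omega)+B(t,\omega)\ni0$ in a weighted $L^2$ space. Here $\phi$ is convex and lower semicontinuous, $B$ is Lipschitz in $\omega$ with $B(\cdot,0)$ bounded, and the initial value lies in the domain of $\phi$. Such a problem has a unique solution with $\partial_t\omega\in L^2$ and $\phi(\omega)$ bounded \cite[Theorem 3.6, Proposition 3.12]{Br}. The $H^2$ bound follows from the equation.

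Let $\chi$ be smooth, equal to $0$ on $(-\infty,2\ell_0]$ and to $1$ on $[3\ell_0,\infty)$. Put
\[
U^{(0)}_\e=\omega_0\ \text{ in }\Omega^{(0)}_\e,\qquad U^{(0)}_\e=\omega_0+\chi(y/\e)(\omega_i-\omega_0)\ \text{ in }\Omega^{(i)}_\e .
\]

\begin{theorem}\label{limit}
Under {\rm C1--C3},
\[
\max_t\|u_\e-U^{(0)}_\e\|_{L^2(\Omega_\e)}+\|u_\e-U^{(0)}_\e\|_{L^2(0,T;H^1(\Omega_\e))}\le C\big(\e^{3/2}+\e\,\delta_\e+\e\,\vartheta_\e\big).
\]
Here $\delta_\e$ is given by \eqref{delta}, and
\begin{itemize}
\item $\vartheta_\e=0$ in case {\rm I};
\item $\vartheta_\e\to0$ as $\e\to0$, for fixed exponents, in case {\rm II};
\item $\vartheta_\e=\min_{i\in\cS}\tau_i^{1/2}+\max_{i\in\cS}\tau_i$ in case {\rm III}, where $\tau_i=\e^{\min\{1,(1-\alpha_i)/2\}}$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{red} we may replace $u_\e$ by $u$. Put $v=u-U^{(0)}_\e\in\He$, and let $v_0$ be its mean over $\Gamma_0$. Let
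\[
m(t)=1+\sum_i\big(\|\partial_t\omega_i\|_{L^2}+\|\omega_i\|_{H^2}\big)+[\cS=\emptyset]\,\|\partial_tu\| .
\]
By \eqref{reg} and \eqref{dt}, which applies when $\cS=\emptyset$, we have $\|m\|_{L^2(0,T)}\le C$. We also have $|\theta|\le Cm$ and
\begin{gather*}
\|(U^{(0)}_\e-\omega_i)'\|_i+|\omega_i'(y_0)-\omega_i'(0)|\le C\e^{1/2}m,\qquad\|U^{(0)}_\e-\omega_i\|_i\le C\min\{\e,\e^{3/2}m\},\\
|\bar v(y_0)-v_0|+\|v-v_0\|_{L^2(\Gamma_0)}\le C\e^{1/2}\|v\|_E .
\end{gather*}

For $i\notin\cS$, multiply the equation for $\omega_i$ by $v$ and integrate over $Q_i$. This produces the boundary term $\pi h_i^2(0)\omega_i'(y_0)\bar v(y_0)$. By the bounds above, we may replace this term by $\pi h_i^2(0)\omega_i'(0)v_0$, the derivative $\omega_i'$ by $(U^{(0)}_\e)'$, and $K_i^0(\omega_i)$ by $K_i(U_\e^{(0)})$. The total error is at most $C(\e^{1/2}+\delta_\e)m\|v\|_E$.

For $i\in\cS$ we have $v=u$ on $Q_i$, and \eqref{str} gives $\int_{Q_i}K_i(u)v\ge-C\tau_i\|v\|_E$.

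Subtract the resulting identities from \eqref{aux} and use the definition of $\theta$. We obtain
\begin{multline}\label{lim1}
\mathcal T+c\|v\|_E^2+\int_{\Gamma_0}\big(\e^{\alpha_0}\kappa_0(u)-\delta_{\alpha_0,0}\kappa_0(\omega_0)\big)v\\
\le\theta v_0+C\Big(\e^{1/2}+\delta_\e+\sum_{i\in\cS}\tau_i\Big)m\|v\|_E,
\end{multline}
where $\mathcal T=(\partial_tu,v)-\sum_i\int_{Q_i}h_i^2\,\partial_t\omega_i\,v$.

On $\Gamma_0$ we have $v=u-\omega_0$. The integral in \eqref{lim1} is therefore nonnegative if $\alpha_0\le0$; for $\alpha_0<0$ this uses $\kappa_0(\omega_0)=0$. If $\alpha_0>0$, it is at least $-C\e^{\alpha_0}\|v\|_E$.

\emph{The term $\mathcal T$.} In case III, $\omega_0=0$, and
\[
\mathcal T=\tfrac12\tfrac d{dt}\|v\|^2-\sum_i\int_{Q_i}h_i^2\big(1-\chi(y/\e)\big)\partial_t\omega_i\,\bar v=\tfrac12\tfrac d{dt}\|v\|^2+\mathcal O\big(\e^{1/2}m\|v\|_E\big).
\]
In cases I and II, write $v=(u-\omega_i)+(\omega_i-U^{(0)}_\e)$ on $Q_i$, and estimate $\e\int_{\X}\partial_tu\,v$ by \eqref{fri}. This gives
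\[
\mathcal T=\tfrac12\tfrac d{dt}\sum_i\|h_i(u-\omega_i)\|_i^2+\mathcal O\big(\e^{3/2}m^2+\e^{1/2}m\|v\|_E\big).
\]
In these two cases we also have $\|v\|^2\le C\sum_i\|u-\omega_i\|_i^2+C\e$, by \eqref{dt} and \eqref{reg}.

\emph{The term $\theta v_0$.} It vanishes in case I. In case III, \eqref{str} gives
\[
|\theta v_0|\le C\min_{i\in\cS}\tau_i^{1/2}\,m\|v\|_E .
\]
In case II, use the last line of \eqref{LP} with $s$ the point of $\cZ$ nearest to $u$. This gives $\theta v_0\le Cm\,q(t)$, where $q=\int_{\Gamma_0}\operatorname{dist}(u,\cZ)$. By monotonicity of $\kappa_0$, for every $\delta>0$ there is $C_\delta$ such that
\[
\operatorname{dist}(s,\cZ)\le\delta+C_\delta\,s\,\kappa_0(s)\qquad(s\in\R).
\]
So \eqref{en} gives $\int_0^Tq\,dt\le C\delta+CC_\delta\e^{-\alpha_0}$. Since $q$ is bounded by \eqref{dt}, we conclude that $\vartheta_\e^2:=\|q\|_{L^2(0,T)}\to0$.

Integrating \eqref{lim1} now gives $\max_t\|v\|^2+\int_0^T\|v\|_E^2\,dt\le C(\e^{1/2}+\delta_\e+\vartheta_\e)^2$, and \eqref{fri} completes the proof.
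\end{proof}

\section{Optimality of the estimates}\label{s7}

Let $J=(d,2d)$. On $J\times D$ the approximation $U_\e$ equals $w_1\psi_1$. The approximations of \cite{KM} have the same form there, with $\psi_1=1$.

\begin{proposition}\label{sharp}
{\rm(i)} Let $k=0$, $\kappa_j(s)=s$ for all $j$, $f=1$, $\beta_1=1$, $\varphi^{(1)}=\xi_2$, and let the other $\varphi^{(j)}$ vanish. Fix any $(\alpha_0,\dots,\alpha_3)\in\R^4$. Then for small $\e$, every $\mathcal U$ that has the form $w(y,t)\psi_1(\zeta)$ on the part $J\times D$ of the first cylinder satisfies
\[
\|\nabla(u_\e-\mathcal U)\|_{L^2(\Omega_\e\times(0,T))}\ge c\,\e^2 .
\]

{\rm(ii)} Let $\alpha_0=\beta_0=0$ and $\alpha_i=\beta_i=1$, so that $\delta_\e=0$. Let $\varphi^{(0)}=1$ and let all other data and nonlinearities vanish. Then
\[
\|\nabla u_\e\|_{L^2(\Omega^{(0)}_\e\times(0,T))}\ge c\,\e^{3/2} .
\]
Hence no approximation that is constant in the node improves on Theorem~\ref{limit} in case {\rm I}.

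{\rm(iii)} In the setting of {\rm(ii)}, there is a continuous function $\varphi^{(0)}=g(t)$ for which \eqref{est} fails with every constant $C_0$.
\end{proposition}

\begin{proof}
(i) Put $e=u_\e-\mathcal U$, $h=h_1(0)$ and $N=\|\nabla_\zeta e\|_{L^2(J\times D\times(0,T))}$. Then $N\le\|\nabla e\|_{L^2(\Omega_\e\times(0,T))}$. Test \eqref{P} with $\phi(y,t)z(\zeta)$, where $\phi\in C_0^\infty(J\times(0,T))$ and $\int\phi=1$:
\begin{multline*}
-h^2\int u_\e z\,(\partial_t\phi+\phi'')+\e^{-2}\int\phi\,\nabla_\zeta u_\e\cdot\nabla z+\lambda_1h\int_0^T\!\!\int_{S_1}\phi\,u_\e z\\
=h^2\int_Dz+h^2\int_{\partial D}\zeta_1z .
\end{multline*}

If $\alpha_1\ge-1$, take $z=\zeta_1$. The right-hand side is $\pi h^2$. Functions that are radial in $\zeta$ contribute nothing on the left, so $u_\e$ may be replaced by $e-\bar e$. Since $\lambda_1\le\e^{-2}$, the left-hand side is at most $C\e^{-2}N$.

If $\alpha_1<-1$, then $\psi_1$ tends to the first Dirichlet eigenfunction, which is not constant. So we can choose $z=z_\e\in C_0^\infty(D)$, bounded in $C^1$, with $\int_Dz=1$ and $\int_Dz\psi_1=0$. The right-hand side is then $h^2$, and the boundary term on the left vanishes. The first term is $\mathcal O(\e)$ by \eqref{str}, \eqref{en} and \eqref{red}. Since $\int_D\nabla\psi_1\cdot\nabla z=0$, the second term is at most $C\e^{-2}N$.

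In both cases $N\ge c\e^2$.

(ii) Fix $W\in H^1(\X)$ vanishing on the three disks, with $p_0(W)=0$ and $\int_{\Gamma_0}W=1$. Extend it by zero and test \eqref{P} with $\phi(t)W$, where $\phi\in C_0^\infty(0,T)$ and $\int\phi=1$. This gives
\[
\e^{-1}\int_0^T\!\!\int_{\X}\phi\,\nabla_\xi u_\e\cdot\nabla W=1+\mathcal O(\e).
\]
Hence $\|\nabla_\xi u_\e\|_{L^2(\X\times(0,T))}\ge c\e$. Returning to the variable $x$ multiplies this norm by $\e^{1/2}$.

(iii) For fixed $\e$, the map $g\mapsto\nabla(u_\e-U_\e)$ is linear and bounded from $C[0,T]$ to $L^2(\Omega_\e\times(0,T))$. Take $g=\sin nt$ and let $n\to\infty$. Then $u_\e$ tends to zero weakly, and its trace tends to zero strongly in $L^2(\Gamma_0\times(0,T))$ by the Aubin--Lions lemma. The energy identity gives $\nabla u_\e\to0$ in $L^2$.

On the other hand, \eqref{cell} with the function $W$ from (ii) gives $\e^{-1}\int_{\X}\nabla V\cdot\nabla W=g(t)$. Thus $\|\nabla U_\e\|_{L^2}\ge c\e^{3/2}\|g\|_{L^2(0,T)}$. The norm of the map is therefore at least $c\e^{3/2}$, and the Banach--Steinhaus theorem gives the claim.
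\end{proof}

\section{Comments}\label{s8}

{\bf 1.} Case III of Theorem~\ref{limit} settles the question in \cite[Section 7]{KM} under the assumptions on $\kappa_1$ made there. The reason is \eqref{str}: absorption on one cylinder with $\alpha_1<1$ already forces the value at the vertex to zero, so the node cannot influence the limit.

\medskip
{\bf 2.} The approximation \eqref{U} differs from those of \cite{KM}, and Theorem~\ref{main} is not a new estimate for the latter. The price of uniformity is that \eqref{G} contains $\e$. It remains a system of one-dimensional equations, coupled only at the vertex through a map $\Lambda(\cdot,t):\R^4\to\R^4$. This map is affine if $\kappa_0$ is linear, and it is explicit in Corollary~\ref{lin}. The proofs use neither the number of the cylinders nor their directions.

\medskip
{\bf 3.} We have kept the condition $\kappa_j(0)=0$ on strongly absorbing boundaries, and the lower bound on $\partial_s\kappa_i$ for $i\in\cS$. We prove nothing about strongly absorbing parts with different equilibria, or about degenerate absorption on a strongly absorbing cylinder. We also do not know whether an $\mathcal O(\e^2)$ approximation of comparable simplicity exists without C4.

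\end{document}
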